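# Automorphisms of large-type free-of-infinity Artin groups: a short proof by parity

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Let $\Gamma$ be a complete graph on a finite set $S$ with $|S|\ge 3$ and with integer edge labels $m_{ab}\ge 3$. Let
$$A=\langle\, S\mid \underbrace{aba\cdots}_{m_{ab}}=\underbrace{bab\cdots}_{m_{ab}}\ \text{ for } a\ne b\,\rangle .$$
"Generator" will always mean an element of $S$, and $\operatorname{Aut}(\Gamma)$ is the group of label-preserving permutations of $S$.

**Theorem (Vaskou [V1]).** *Every automorphism of $A$ has the form*
$$s\longmapsto g\,\sigma(s)^{\varepsilon}g^{-1}\qquad(s\in S)$$
*for a unique triple $(g,\sigma,\varepsilon)\in A\times\operatorname{Aut}(\Gamma)\times\{\pm1\}$. Hence*
$$\operatorname{Aut}(A)\cong A\rtimes(\operatorname{Aut}(\Gamma)\times\mathbb Z/2),\qquad \operatorname{Out}(A)\cong\operatorname{Aut}(\Gamma)\times\mathbb Z/2 .$$

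**Earlier work.** Charney and Crisp [CC] treated the triangle with labels $3,3,3$. Crisp [C] treated triangle-free graphs of large type by studying centralisers in the Deligne complex, a method I follow.

Vaskou's proof has two stages. The first is in a separate long paper [V2], which classifies the dihedral Artin subgroups, including the non-parabolic "exotic" ones, and deduces that automorphisms preserve the rank two spherical parabolic subgroups. The second stage [V1] reconstructs the Deligne complex algebraically from those subgroups.

The later rigidity results I know, [BMV] and [HOV], either exclude the label $3$ or again rely on a classification of exotic subgroups or flats. I could not search the literature, so this comparison and the references are from memory.

**What is new.** The proof below replaces both stages and uses no result of [V1] or [V2].

1. The conjugates of the generators and their inverses are characterised by two elementary algebraic conditions (Proposition 3). A parity argument excludes the exotic elements without classifying them. The required invariance of rank two parabolic subgroups then takes a few lines.
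2. The Deligne complex is not reconstructed. From [V1] I keep the idea of a triangle of fixed trees and of propagating information across it (Lemma 5). A label-independent metric reduces the Gauss–Bonnet calculation there to the angle sum of one triangle, and the "systems of arrows" become a short induction.

Both parts rest on one computation with $2\times2$ matrices (Lemma 2).

## 2. Classical background

For $T\subseteq S$ put $A_T=\langle T\rangle$. The *height* is the homomorphism $\operatorname{ht}\colon A\to\mathbb Z$ sending every generator to $1$.

**(A1)** [vdL] The group $A_T$ is the Artin group of the subgraph spanned by $T$, and $A_T\cap A_U=A_{T\cap U}$.

**(A2)** [AS, Lemma 6] If $a\neq b$ and $a^{i_1}b^{j_1}\cdots a^{i_k}b^{j_k}=1$, with $k\ge1$ and all exponents nonzero, then $k\ge m_{ab}$.

**(A3)** Put $m=m_{ab}$ and $u=ab$. The usual presentations of $A_{ab}$ are
$$\langle u,\Delta\mid u^m=\Delta^2\rangle\quad(m\text{ odd}),\qquad \langle a,u\mid au^{m/2}=u^{m/2}a\rangle\quad(m\text{ even}).$$
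Let $z_{ab}$ be $u^m$ or $u^{m/2}$ respectively. It is a proper power, it is central in $A_{ab}$, and $A_{ab}/\langle z_{ab}\rangle$ is a free product of two cyclic groups. Nontrivial elements of such a free product have cyclic centralisers. So every element of $A_{ab}\setminus\langle z_{ab}\rangle$ has abelian centraliser in $A_{ab}$.

### The Deligne complex

Let $X$ be the geometric realisation of the poset of cosets $gA_T$ with $|T|\le2$. It is a simply connected $2$-complex [CD] on which $A$ acts by left multiplication. The vertex $gA_T$ has *type* $|T|$, so the vertices of type $0$ are the elements of $A$. An *$ij$-edge* joins vertices of types $i$ and $j$.

Make every triangle Euclidean, with angles $\pi/3,\ \pi/2,\ \pi/6$ at its vertices of types $0,1,2$ and with $12$-edge of length $1/2$. The vertex links are as follows.

* **Type 0.** The link is the barycentric subdivision of $\Gamma$, with edges of length $\pi/3$.
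* **Type 1.** The link is a complete bipartite graph, with edges of length $\pi/2$.
* **Type 2.** We regard the link of $gA_{ab}$ as a graph with one edge for each $h\in gA_{ab}$. This edge joins $h\langle a\rangle$ to $h\langle b\rangle$, has length $\pi/3$, and has the type $0$ vertex $h$ as its midpoint. By (A2), every cycle has at least $2m_{ab}\ge6$ edges.

Every cycle in a link has length at least $2\pi$, so $X$ is a complete CAT(0) space [BH, I.7 and II.5]. We use three general facts.

**(C1)** Geodesics are unique, local geodesics are geodesics, and fixed sets of isometries are convex [BH, II.1.4, II.6.2].

**(C2)** The angles of a geodesic triangle sum to at most $\pi$. If equality holds, its convex hull is isometric to a Euclidean triangle [BH, II.2.9].

**(C3)** Each $g\in A$ either fixes a point (is *elliptic*) or translates a geodesic line, called an axis (is *hyperbolic*) [B]. In the second case the union of the axes is a convex set $\operatorname{Min}(g)=Y\times\mathbb R$, and $g$ acts trivially on the factor $Y$. Every element commuting with $g$ preserves $\operatorname{Min}(g)$, acting by an isometry on $Y$ and a translation on $\mathbb R$ [BH, II.6.8].

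**Lemma 1.**

(a) *The fixed set of a nontrivial elliptic element is a tree in the $1$-skeleton with no vertex of type $0$.*

(b) *An elliptic element is conjugate to a power of a generator, or else it fixes exactly one point, which is a vertex of type $2$.*

(c) *Each of $z_{ab}$ and $z_{ab}^2$ fixes only the vertex $A_{ab}$.*

*Proof.* The action preserves types, so fixed sets are convex subcomplexes. Vertices of type $0$ have trivial stabiliser, which gives (a). The vertex $h\langle s\rangle$ has stabiliser $h\langle s\rangle h^{-1}$, which gives (b).

If $z_{ab}^2$ fixed a second point, it would fix a type $1$ neighbour of $A_{ab}$, say $h\langle a\rangle$ with $h\in A_{ab}$. Being central in $A_{ab}$, it would equal $a^k$, where $k\ne0$ by height. Then $a^kba^{-k}b^{-1}=1$, contrary to (A2). ∎

## 3. One computation

A *$3$-path* is a non-backtracking path of three edges in the link of a type $2$ vertex, so it has length $\pi$. We record it by its edges $(p_1,p_2,p_3)$, which are elements of $A$.

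The next lemma could be deduced from the classification of shortest relations in [MP], but it has a short direct proof.

**Lemma 2.** *Let $(p_1,p_2,p_3)$ be a $3$-path from $\xi$ to $\eta$ in the link of $gA_{ab}$.*

(a) *If there are at least three $3$-paths from $\xi$ to $\eta$, then $m_{ab}=3$. Moreover, after possibly exchanging $a$ and $b$, we have $p_2=p_1b^{\varepsilon}$ and $p_3=p_1b^\varepsilon a^\varepsilon$ for some $\varepsilon=\pm1$.*

(b) *If the heights of $(p_1,p_2,p_3)$ are $(n,n-\varepsilon,n)$ with $\varepsilon=\pm1$, then any other $3$-path from $\xi$ to $\eta$ has heights $(n+\varepsilon,n+2\varepsilon,n+\varepsilon)$.*

*Proof.* After translating and renaming, $\xi=\langle a\rangle$ and the path is $(1,b^i,b^ia^j)$ with $ij\neq0$. Any other $3$-path from $\xi$ to $\eta$ has the form $(a^k,a^kb^{i'},a^kb^{i'}a^{j'})$, where
$$a^kb^{i'}a^{j'}=b^ia^jb^l\tag{1}$$
for some $l$. Cycles in the link have at least $2m_{ab}\ge6$ edges, so the two paths form a hexagon. Thus $m_{ab}=3$ and $k\ne0$.

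The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ satisfy the relation $aba=bab$. Substitute them for $a$ and $b$ in (1). With $d=1-ij$ and $d'=1-i'j'$, this gives
$$\begin{pmatrix}1-ki'&j'+kd'\\-i'&d'\end{pmatrix}=\begin{pmatrix}1-jl&j\\-i-ld&d\end{pmatrix}.$$
Hence
$$i'j'=ij,\qquad i'=i+ld,\qquad j'=j-kd,\qquad ki'=jl .$$
Taking heights in (1) gives $k+i'+j'=i+j+l$, which now reads $(k-l)ij=0$. So $l=k\neq0$, and therefore
$$i'=j,\qquad j'=i,\qquad k(1-ij)=j-i .$$

If $ij\ne1$, these equations determine the second path, so there are at most two paths. This proves (a). If $(i,j)=(-\varepsilon,\varepsilon)$, they give $(k,i',j')=(\varepsilon,\varepsilon,-\varepsilon)$. This proves (b). ∎

## 4. Recognising the generators

**Proposition 3.** *An element $g\in A$ is conjugate to a generator or to the inverse of a generator if and only if*

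(i) *$\chi(g)=1$ for some homomorphism $\chi\colon A\to\mathbb Z$, and*

(ii) *the centraliser of $g$ contains elements $\alpha,\beta$ with $[\alpha^2,\beta^2]\ne1$.*

*In particular, every automorphism of $A$ preserves the set of such elements.*

*Proof.* Both conditions are invariant under conjugation and inversion. A generator $a$ satisfies (i) with $\chi=\operatorname{ht}$. For (ii), take two further generators $b,c$ and put $\alpha=z_{ab}$ and $\beta=z_{ac}$. Commuting elements preserve each other's fixed sets, so $\alpha^2$ and $\beta^2$ do not commute, by Lemma 1(c).

Conversely, let $g$ satisfy (i) and (ii). By (i), $g$ is nontrivial and is not a proper power.

Suppose $g$ is elliptic. If it is conjugate to a power of a generator, the exponent is $\pm1$ and we are done. Otherwise, after conjugating, its only fixed point is a vertex $A_{ab}$, so its centraliser lies in $A_{ab}$. Then (ii) and (A3) give $g\in\langle z_{ab}\rangle$. This is impossible, because $z_{ab}$ is a proper power.

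Now suppose $g$ is hyperbolic, with $\operatorname{Min}(g)=Y\times\mathbb R$. We show that $\chi(g)$ is even, contradicting (i). Write $L_y=\{y\}\times\mathbb R$. Each nondegenerate segment $[y,y']\subseteq Y$ gives a $g$-invariant flat *strip* $[y,y']\times\mathbb R$ with $L_y$ as a boundary line.

**Step 1: $Y$ is an $\mathbb R$-tree.** Let $y\in Y$. The line $L_y$ contains an open segment lying in an open triangle or an open edge of $X$. Near any point of such a segment, $X$ is a union of flat half-discs, or *pages*, glued along $L_y$. In the first case there are two pages. In the second there is one for each triangle containing the edge.

Near that point, each strip along $L_y$ coincides with one page, and any two pages form a flat disc. So two segments of $Y$ issuing from $y$ either share an initial segment or together form a geodesic. Hence all geodesic triangles in $Y$ are tripods.

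**Step 2: $Y$ has a branch point.** Otherwise $Y$ is isometric to an interval of $\mathbb R$, possibly a point. Then $\alpha^2$ and $\beta^2$ act on $Y\times\mathbb R$ by translations, so $[\alpha^2,\beta^2]$ fixes a line. By Lemma 1(b), this commutator is conjugate to a power of a generator. Its height is $0$, so it is trivial, contrary to (ii).

**Step 3: parity.** Let $y$ be a branch point and put $L=L_y$. There are three strips along $L$ that pairwise meet only in $L$. They occupy different pages, so $L$ meets no open triangle. Nor does $L$ contain a $02$-edge, since such an edge lies in only two triangles. Two $01$-edges at a type $0$ vertex make an angle of $2\pi/3$, so the geodesic $L$ contains no vertex of type $0$. Thus $L$ is an edge path
$$\dots,x_0,v_0,x_1,v_1,\dots$$
with each $x_n$ of type $1$ and each $v_n$ of type $2$.

In the link of each vertex of $L$, the three strips trace three distinct geodesic paths of length $\pi$ between the two directions of $L$. Fix one of the strips, $P$. Its path at $x_n$ has two edges, and the middle vertex is a type $0$ vertex $h_n\in A$. Along an open edge of $L$, the page occupied by $P$ is locally constant, hence constant. So along both edges of $L$ at $x_n$, the strip $P$ enters the triangle with third vertex $h_n$.

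The path of $P$ at $v_n$ is therefore a $3$-path with first edge $h_n$ and last edge $h_{n+1}$. By Lemma 2(a),
$$h_{n+1}=h_nb^{\varepsilon}a^{\varepsilon}$$
for some $\varepsilon=\pm1$ and some generators $a,b$ with $aba=bab$. This relation forces $\chi(a)=\chi(b)$, so $\chi(h_{n+1})\equiv\chi(h_n)\pmod 2$.

Finally, $g$ preserves $L$ and $P$, so $gh_0=h_n$ for some $n$. Hence $\chi(g)=\chi(h_n)-\chi(h_0)$ is even. ∎

From now on, fix $\varphi\in\operatorname{Aut}(A)$.

**Corollary 4.** *Each group $\varphi(A_{ab})$ fixes a type $2$ vertex $w_{ab}$. Different pairs $\{a,b\}$ give different vertices.*

*Proof.* Put $z=\varphi(z_{ab})$, and suppose $z$ is hyperbolic. By (C3), translation along the $\mathbb R$-factor of $\operatorname{Min}(z)$ defines a homomorphism $\varphi(A_{ab})\to\mathbb R$ that is nonzero on $z$. But $\varphi(a)$ and $\varphi(b)$ are elliptic by Proposition 3, so they have bounded orbits and lie in the kernel. They generate $\varphi(A_{ab})$, which is a contradiction.

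So $z$ is elliptic. If it were conjugate to a power of a generator, then so would be $z_{ab}$, by Proposition 3 applied to $\varphi^{-1}$. This is contrary to Lemma 1(c). Hence $z$ fixes a unique point, a type $2$ vertex $w_{ab}$. The group $\varphi(A_{ab})$ centralises $z$, so it fixes $w_{ab}$.

The stabiliser of $w_{ab}$ is conjugate to some $A_{st}$. By the first assertion applied to $\varphi^{-1}$, the group $\varphi^{-1}(\operatorname{Stab}(w_{ab}))$ fixes a point. If $w_{ab}=w_{cd}$, this group contains $z_{ab}$ and $z_{cd}$, so $\{a,b\}=\{c,d\}$ by Lemma 1(c). ∎

## 5. Triangles

A *tile* is a flat equilateral triangle of side $1$ formed by six triangles of $X$ around a type $0$ vertex, its *centre*. Its corners have type $2$ and the midpoints of its sides have type $1$. The *height* of a tile is the height of its centre.

**Lemma 5.** *For distinct $a,b,c\in S$, the geodesic triangle with vertices $w_{ab},w_{ac},w_{bc}$ bounds a single tile.*

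*Proof.* The three sides are fixed by $\varphi(a)$, $\varphi(b)$ and $\varphi(c)$ respectively, so they consist of $12$-edges. Edge stabilisers are cyclic, and no two of these three elements commute, by (A2). So the two sides at a corner begin with different $12$-edges, and make an angle of at least $\pi/3$. By (C2), all three angles equal $\pi/3$ and the convex hull $D$ is a flat equilateral triangle.

An open triangle of $X$ misses $\partial D$, so its intersection with $D$ is both open and closed in it. Hence $D$ is a union of triangles of $X$. Two of these with a common edge are mirror images, because types determine angles. Reflecting successively from a corner, we see that $D$ is divided in the usual way into $N^2$ tiles, where $N$ is its side length.

Three consecutive tiles around a type $2$ vertex give a $3$-path in its link. Lemma 2 therefore yields two rules, in which $\varepsilon=\pm1$.

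* **Interior rule.** If three consecutive tiles around an interior type $2$ vertex have heights $n,n-\varepsilon,n$, then the other three have heights $n+\varepsilon,n+2\varepsilon,n+\varepsilon$.
* **Boundary rule.** At a type $2$ vertex of $\partial D$ other than a corner, the heights of the three tiles have the form $n,n+\varepsilon,n+2\varepsilon$.

The interior rule is Lemma 2(b). For the boundary rule, the element fixing that side fixes both ends of the $3$-path. It has infinite order and $A$ acts freely on type $0$ vertices, so its powers produce infinitely many $3$-paths with the same ends. Thus Lemma 2(a) applies.

Suppose $N\ge2$. Draw $D$ with a corner at the top and number its rows of tiles $0,\dots,N-1$. Adding a constant to all heights, or negating them all, preserves the rules. So by the boundary rule we may assume that the top tile has height $0$ and that row $1$ reads $2,1,2$. We claim that row $r$ reads $2r,2r-1,2r,\dots,2r-1,2r$:
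$$\begin{array}{ccccccc}&&&0&&&\\&&2&1&2&&\\&4&3&4&3&4&\\6&5&6&5&6&5&6\end{array}$$

Assume this for some $r$ with $1\le r\le N-2$. Each interior type $2$ vertex between rows $r$ and $r+1$ has heights $2r,2r-1,2r$ above it, and hence $2r+1,2r+2,2r+1$ below it. This determines row $r+1$ except for its two end tiles, and the boundary rule gives these height $2r+2$. The claim follows.

Now take $r=N-1$. At a type $2$ vertex of the bottom side other than a corner, the heights are $2r,2r-1,2r$. This violates the boundary rule, so $N=1$. ∎

## 6. Proof of the theorem

**A common conjugator.** Fix $a\in S$. The vertices $w_{ab}$ with $b\ne a$ lie in the tree $\operatorname{Fix}(\varphi(a))$. By Lemma 5 they are pairwise two edges apart, so they have a common neighbour $y_a$ in that tree. This vertex has type $1$, and we regard it as a coset in $A$.

For distinct $a,b,c$, the vertices $y_a,y_b,y_c$ are the midpoints of the sides of the tile in Lemma 5. So they are distinct cosets with a common element, the centre of that tile. By (A1), two distinct type $1$ cosets share at most one element. Hence, for fixed $a\neq b$, the unique element $g$ of $y_a\cap y_b$ lies in $y_s$ for every $s\in S$.

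Thus $y_s=g\langle\sigma(s)\rangle$, where $\sigma\colon S\to S$ is injective and hence a permutation. The element $\varphi(s)$ fixes $y_s$ and is not a proper power, so
$$\varphi(s)=g\,\sigma(s)^{\varepsilon_s}g^{-1},\qquad\varepsilon_s=\pm1 .$$
Composing with an inner automorphism, we may assume $g=1$.

**Labels.** Apply $\varphi$ to the defining relation between $a$ and $b$. By (A2), $m_{\sigma(a)\sigma(b)}\le m_{ab}$. The same argument for $\varphi^{-1}$ gives equality, so $\sigma\in\operatorname{Aut}(\Gamma)$. Composing with $\sigma^{-1}$, we may assume $\varphi(s)=s^{\varepsilon_s}$ for all $s$.

**Signs.** Suppose $\varphi(a)=a$ and $\varphi(b)=b^{-1}$. If $m_{ab}$ is odd, the two sides of the defining relation are sent to elements of heights $1$ and $-1$, which is impossible.

If $m_{ab}=2k$, then $k\ge2$ and $(ab^{-1})^k=(b^{-1}a)^k$. In the free product $A_{ab}/\langle z_{ab}\rangle=\langle a\rangle*\langle u\mid u^k\rangle$, where $u=ab$, this reads
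$$(au^{-1}a)^k=(u^{-1}a^2)^k .$$
The normal forms of the two sides begin in different factors, a contradiction. So all the $\varepsilon_s$ are equal, and $\varphi$ has the required form.

**Uniqueness.** The automorphisms $s\mapsto\sigma(s)^\varepsilon$ form a subgroup $G\cong\operatorname{Aut}(\Gamma)\times\mathbb Z/2$, and we have shown that $\operatorname{Aut}(A)=\operatorname{Inn}(A)\,G$.

Suppose conjugation by $g$ belongs to $G$. It then carries each subgroup $A_{ab}$ to some $A_{st}$. Comparing their unique fixed points gives the equality of cosets $gA_{ab}=A_{st}$, so $g\in A_{ab}$. For distinct $a,b,c$, (A1) now gives
$$g\in A_{ab}\cap A_{ac}\cap A_{bc}=\{1\}.$$
So $A$ has trivial centre and $\operatorname{Inn}(A)\cap G=1$. Therefore $\operatorname{Aut}(A)\cong A\rtimes G$ and $\operatorname{Out}(A)\cong G$. ∎

## References

The proof depends only on [AS], [B], [BH], [CD] and [vdL]. The other items are cited for credit.

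* [AS] K. Appel, P. Schupp, *Artin groups and infinite Coxeter groups*, Invent. Math. 72 (1983).
* [B] M. Bridson, *On the semisimplicity of polyhedral isometries*, Proc. Amer. Math. Soc. 127 (1999).
* [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* [BMV] M. Blufstein, A. Martin, N. Vaskou, *Homomorphisms between XL-type Artin groups*, arXiv, 2024.
* [C] J. Crisp, *Automorphisms and abstract commensurators of 2-dimensional Artin groups*, Geom. Topol. 9 (2005).
* [CC] R. Charney, J. Crisp, *Automorphism groups of some affine and finite type Artin groups*, Math. Res. Lett. 12 (2005).
* [CD] R. Charney, M. Davis, *The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups*, J. Amer. Math. Soc. 8 (1995).
* [HOV] J. Huang, D. Osajda, N. Vaskou, *Rigidity and classification results for large-type Artin groups*, arXiv, 2024.
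* [MP] A. Martin, P. Przytycki, *Abelian subgroups of two-dimensional Artin groups*, Bull. London Math. Soc. 53 (2021).
* [V1] N. Vaskou, *Automorphisms of large-type free-of-infinity Artin groups*, arXiv, 2023.
* [V2] N. Vaskou, *The isomorphism problem for large-type Artin groups*, arXiv.
* [vdL] H. van der Lek, *The homotopy type of complex hyperplane complements*, thesis, Nijmegen, 1983.
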